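\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\UU}{{\operatorname{U}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title{The $S$-characters of $\SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $S$-character of a compact group is a non-negative virtual character of mean
value one. In 2004 Serre asked whether every $S$-character of a connected,
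simply connected compact Lie group equals $\chi\overline{\chi}$ for some
irreducible character $\chi$, and he answered this in rank one. We give a
positive answer for $\SU(3)$, and for its products with tori and with any number
of copies of $\SU(2)$. The proof views the outermost Fourier coefficients of an
$S$-character as a lattice point in a simplex. For general groups the question
remains open.
\end{abstract}

\keywords{$S$-characters, compact Lie groups, non-negative trigonometric
polynomials, lattice points in polytopes}

\subjclass[2010]{22E46, 20C15, 42A05, 52B20}


\maketitle

\section{Introduction}   \label{sec:intro}

Let $G$ be a compact Lie group, equipped with its Haar measure of total mass~$1$.
Following Zhmud' \cite{Zh}, who treated finite groups, and Serre \cite{Se}, we
call a virtual character $f$ of $G$ an \emph{$S$-character} if
\begin{enumerate}
\item[(i)] $\langle f,1\rangle=\int_G f(g)\,dg=1$, and
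\item[(ii)] $f(g)$ is real and non-negative for every $g\in G$.
\end{enumerate}
For instance, $\chi\overline{\chi}$ is an $S$-character whenever $\chi$ is an
irreducible character of $G$, or of a finite central extension of $G$.

Finite groups tend to have many other $S$-characters. Breuer, Joswig and Malle
\cite{BJM} identified them with the lattice points of a simplex whose facets are
read off from the character table. In this way they found an $S$-character
$\ne1$ of the alternating group $\fA_8$ with no zero of prime power order.

For connected groups no further examples are known. Serre asked in
\cite{Se04} for simply connected groups, and in \cite[Probl\`eme~4.5]{Se} in
general, whether every $S$-character of a connected compact Lie group $G$ has
the form $\chi\overline{\chi}$, with $\chi$ an irreducible character of a finite
connected covering of $G$. He proved this for tori and for $\SU(2)$, see
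\cite[Props~4.6 and~4.7]{Se}. We know of no published answer for a simple group
of rank at least two. We settle the case of $\SU(3)$, and somewhat more.

\begin{thm}   \label{thm}
  Let $G$ be a connected compact Lie group all of whose simple factors are of
  type $A_1$, except for at most one factor of type $A_2$. Then every
  $S$-character of $G$ equals $\chi\overline{\chi}$ for an irreducible
  character $\chi$ of a finite connected covering of $G$.
\end{thm}

The centre of $G$ may have any dimension, so $\UU(2)$, $\operatorname{SO}(4)$
and $\UU(3)$ are included. We stress that Theorem~\ref{thm} is only a partial
answer to Serre's question. Our argument does not apply to $\Sp(4)$, to $G_2$,
to simple groups of larger rank, or to $\SU(3)\times\SU(3)$.

By a theorem of Deligne, an irreducible character of degree $>1$ of a connected
compact Lie group has a zero of prime power order \cite[Th.~2.16 and end of
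\S3]{Se}. So the behaviour of $\fA_8$ does not occur for our groups.

\begin{cor}   \label{cor}
  For $G$ as in Theorem~\ref{thm}, every $S$-character of $G$ is an actual
  character, and every $S$-character $\ne1$ vanishes on some element of prime
  power order.
\end{cor}

Our proof resembles \cite{BJM} in two respects. The first is that the values at finitely many
elements confine an $S$-character to a simplex, whose facets record zeros. The
second is the projection of $S$-characters to factor groups. Since $\SU(3)$ has
infinitely many irreducible characters, our simplex involves only the
outermost Fourier coefficients, and we obtain the facets by averaging over finite
subgroups of a maximal torus. Such averages are a standard device in cubature,
see \cite{LSX,MP}. Those papers use subgroups which are stable under the Weyl
group, while we also need subgroups which are not.
\medskip

The simplex is constructed in Section~\ref{sec:poly}. In Section~\ref{sec:su3}
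we decide which of its lattice points belong to $S$-characters, which proves
Theorem~\ref{thm} for $\SU(3)$. Section~\ref{sec:prod} deals with direct
products, and Section~\ref{sec:rem} lists what is left open.

\section{From $S$-characters to lattice points}   \label{sec:poly}

In this section we attach to each $S$-character of $\SU(3)$ a lattice point on
the boundary of a simplex.

\subsection{Densities}
Let $T$ be the group of diagonal matrices $z=(z_1,z_2,z_3)$ in $\SU(3)$. We
identify its character group with the lattice
\[
  X=\{\nu\in\QQ^3\mid \nu_1+\nu_2+\nu_3=0,\ \nu_i-\nu_j\in\ZZ
    \text{ for all } i,j\},
\]
where $\nu$ stands for $e^\nu(z)=z_1^{\nu_1-\nu_3}z_2^{\nu_2-\nu_3}$. The Weyl
group $\fS_3$ permutes the coordinates. The \emph{support} of a trigonometric
polynomial $\Phi=\sum_\nu\Phi_\nu e^\nu$ is the set of $\nu\in X$ with
$\Phi_\nu\ne0$. If $\Phi\neq0$, its \emph{radius} is the least $K$ such that the
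support lies in the regular hexagon
\[
  H_K=\{\nu\in\RR^3\mid \nu_1+\nu_2+\nu_3=0,\ |\nu_i|\le K\text{ for all } i\}.
\]
The vertices of $H_K$ are the permutations of $(K,0,-K)$.

Let $f$ be a complex linear combination of characters of $\SU(3)$. We call
\[
  F(z)=f(z)\prod_{i<j}|z_i-z_j|^2\qquad(z\in T)
\]
the \emph{density} of $f$. It determines $f$, and Weyl's integration formula
gives $F_0=6\langle f,1\rangle$. The coefficients $F_\nu$ are invariant under
$\fS_3$. They satisfy $F_{-\nu}=\overline{F_\nu}$ if $f$ is real-valued, and they
are integers if $f$ is a virtual character. In particular $F_{-\nu}=F_\nu$ for an
$S$-character.

\begin{lem}   \label{lem:rows}
  Let $F$ be the density of a virtual character.
  \begin{enumerate}[\rm(a)]
  \item For every $r$ we have $\sum_{\nu_1=r}F_\nu=0$.
  \item If two coordinates of $\nu$ agree, then $F_\nu$ is even.
  \end{enumerate}
\end{lem}

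\begin{proof}
  The function $F$ vanishes at all points $(t^2,t^{-1},t^{-1})$ of $T$, and there
  $e^\nu$ takes the value $t^{3\nu_1}$. This gives~(a). For~(b) we may assume that
  $\nu_2=\nu_3$. Swapping the last two coordinates groups all the other terms of
  the sum in~(a), for $r=\nu_1$, into pairs of equal integers.
\end{proof}

\subsection{Averaging over finite subgroups}
Put $N(\nu)=\nu_1^2+\nu_2^2+\nu_3^2$. Then $N\le 2K^2$ on $H_K$. Moreover, for
each $i$,
\begin{equation}   \label{eq:norm}
  N(\nu)\ge\tfrac32\,\nu_i^2,
\end{equation}
with equality only if the other two coordinates of $\nu$ agree. We say that
$u\in X$ is \emph{outer} for $H_K$ if $3N(u)>2K^2$. By \eqref{eq:norm}, all
points of $X$ on the boundary of $H_K$ are outer.

Let $\sigma(\nu)=(\nu_3,\nu_1,\nu_2)$. For $0\ne u\in X$ we have
$u+\sigma u+\sigma^2u=0$, and we set
\[
  L_u=\ZZ u+\ZZ\sigma u,\qquad
  \Gamma_u=\{z\in T\mid e^\nu(z)=1\text{ for all }\nu\in L_u\}.
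\]
So $\Gamma_u$ is a finite group with character group $X/L_u$. We have
\[
  N(iu+j\sigma u)=(i^2-ij+j^2)N(u),
\]
and the values of $i^2-ij+j^2$ on $\ZZ^2$ are $0,1,3,4,7,\ldots$. This has two
consequences. If $u$ is outer, then $L_u\cap H_K$ contains no points other than
$0$, $\pm u$, $\pm\sigma u$, $\pm\sigma^2u$. And if $u$ lies on the boundary
of~$H_K$, then
\begin{equation}   \label{eq:close}
  \nu\in H_K\ \text{ and }\ \nu+iu+j\sigma u\in H_K
  \quad\Longrightarrow\quad i^2-ij+j^2\le4,
\end{equation}
because $N(iu+j\sigma u)\le8K^2$ while $N(u)\ge\frac32K^2$.

We call a trigonometric polynomial $\Phi$ \emph{balanced} for $u$ if
\[
  \sum_{\nu\in C}\Phi_\nu=0\quad\text{and}\quad
  \sum_{\nu\in C}\Phi_\nu\,\nu=0\qquad\text{for every coset $C\in X/L_u$}.
\]
In other words, the coefficients of $\Phi$ on each coset form an affine
dependence. Throughout, $\omega$ denotes $e^{2\pi\sqrt{-1}/3}$.

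\begin{lem}   \label{lem:avg}
  Let $f$ be a complex linear combination of characters of $\SU(3)$ with $f\ge0$
  and $\langle f,1\rangle=1$. Suppose that its density $F$ is supported in $H_K$,
  and let $u$ be outer for $H_K$.
  \begin{enumerate}[\rm(a)]
  \item We have $1+\Re(F_u)\ge0$ and $1+\Re(\omega F_u)\ge0$.
  \item If $F_u=-1$, then $F$ vanishes on $\Gamma_u$ and is balanced for $u$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Averaging over $\Gamma_u$ removes all terms with $\nu\notin L_u$. As $u$ is
  outer, we get for all $z\in T$ that
  \[
    0\ \le\ \frac1{|\Gamma_u|}\sum_{\gamma\in\Gamma_u}F(z\gamma)
     \ =\ 6+2\Re\Bigl(F_u\bigl(e^u+e^{\sigma u}+e^{\sigma^2u}\bigr)(z)\Bigr).
  \]
  Since $u$ and $\sigma u$ are linearly independent, there is $z\in T$ with
  $e^u(z)=e^{\sigma u}(z)=\omega$, and then also $e^{\sigma^2u}(z)=\omega$. This
  point and $z=1$ give~(a).

  If $F_u=-1$, then the average is zero for $z=1$, so $F$ vanishes on
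  $\Gamma_u$. These zeros are minima of $F$ on $T$. Hence the derivative of $F$
  vanishes there as well, that is, $\sum_\nu F_\nu\, e^\nu(\gamma)\,\nu=0$ for
  $\gamma\in\Gamma_u$. Now (b) follows from the linear independence of the
  characters of $\Gamma_u$.
\end{proof}

\subsection{The simplex}
Let $f$ be an $S$-character of $\SU(3)$, with density $F$ of radius $K$. Here
$K>0$, as $F$ vanishes at the identity and $F_0=6$. Let $I_K$ be the finite set of
$x\in[0,K]$ with $(K,-x,x-K)\in X$. The \emph{top row} of $f$ is the function
\[
  E(x)=F_{(K,\,-x,\,x-K)}\qquad(x\in I_K),
\]
which we extend by zero to all of $\RR$. By symmetry, $E$ determines all
coefficients of $F$ on the boundary of $H_K$. We consider the simplex
\[
  \Sigma_K=\Bigl\{E\in\RR^{I_K}\Bigm| E(x)=E(K-x)\text{ and }E(x)\ge-1
    \text{ for all } x,\ \ \sum_xE(x)=0\Bigr\}.
\]
It resembles the $S$-character simplex of \cite{BJM}.

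\begin{prop}   \label{prop:simplex}
  The top row $E$ of an $S$-character is a non-zero lattice point of $\Sigma_K$.
  There is some $x\in I_K$ with $x\le K/2$ and $E(x)=-1$. For each such $x$, the
  density $F$ is balanced for $(K,-x,x-K)$.
\end{prop}

\begin{proof}
  We have $E\ne0$ by the definition of $K$. The invariance of $F$ under $\fS_3$,
  Lemma~\ref{lem:rows}(a) and Lemma~\ref{lem:avg}(a) show that $E\in\Sigma_K$.
  A non-zero integer vector with sum zero has a negative entry, and this entry
  can only be $-1$. The last claim is Lemma~\ref{lem:avg}(b).
\end{proof}

\begin{exmp}   \label{exmp:4}
  Denote irreducible characters by their degrees, and suppose that
  \[
    f=1+m\chi_8+n(\chi_{10}+\overline{\chi}_{10})+k\chi_{27}
  \]
  is an $S$-character with $(k,n)\ne(0,0)$. Then $K=4$, and Weyl's character
  formula gives
  \[
    \bigl(E(0),\ldots,E(4)\bigr)=(-k,\ k-n,\ 2n,\ k-n,\ -k).
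  \]
  So $\Sigma_4$ is the triangle $k\le1$, $n\le k+1$, $2n\ge-1$. It has five
  lattice points besides the origin. The points $(k,n)=(1,0)$ and $(1,1)$ belong
  to $\chi_6\overline{\chi}_6$ and $\chi_8^2$. The other three, $(-1,0)$, $(0,1)$
  and $(1,2)$, lie on the facet $E(1)=-1$. They will be ruled out by
  Lemma~\ref{lem:descent}.
\end{exmp}

\section{Characters of $\SU(3)$}   \label{sec:su3}

In this section $f$ is an $S$-character of $\SU(3)$, with density $F$ of
radius~$K$ and top row $E$. We show that $E$ lies on the facet $E(0)=-1$ of
$\Sigma_K$ and on no other facet, and that this determines $f$. The first step
moves from any facet towards that one. It is here that the parity statement of
Lemma~\ref{lem:rows} enters.

\begin{lem}   \label{lem:descent}
  Suppose that $E(x)=-1$ with $0<x\le K/2$. Then $K/3\le x<K/2$ and
  $E(3x-K)=-1$.
\end{lem}

\begin{proof}
  Put $y=K-x$. As $E(x)$ is odd, Lemma~\ref{lem:rows}(b) gives $x<y$. By
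  Proposition~\ref{prop:simplex}, $F$ is balanced for $u=(K,-x,-y)$. We look at
  the coset of the mirror image $p=(K,-y,-x)$ of $u$, for which $F_p=-1$. Since
  $\sigma u=(-y,K,-x)$ and $\sigma^2u=(-x,-y,K)$ form a basis of $L_u$, this coset
  consists of the points
  \[
    q(i,j)=p+i\sigma u+j\sigma^2u=(K-iy-jx,\ -y+iK-jy,\ -x-ix+jK)
  \]
  with $i,j\in\ZZ$.

  Suppose that $q(i,j)\in H_K$. Then $i^2-ij+j^2\le4$, by \eqref{eq:close} applied
  to $\sigma u$, and $iy+jx\ge0$, by looking at the first coordinate. As $0<x<y$,
  this leaves ten pairs $(i,j)$. Five of them give points outside $H_K$:
  \begin{itemize}
  \item for $(0,1)$, $(0,2)$ and $(2,0)$ the second coordinate is $-2y$, $-3y$ and
    $K+x$, respectively;
  \item for $(1,-1)$ and $(1,2)$ the third coordinate is $-K-2x$ and $2y$,
    respectively.
  \end{itemize}
  The remaining five points, with names for their coefficients, are as follows.
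  \[
    \begin{array}{c|c|c}
      (i,j)& q(i,j)& F_{q(i,j)}\\ \hline
      (0,0)& (K,\,-y,\,-x)& -1\\
      (1,0)& (x,\,x,\,-2x)& b\\
      (1,1)& (0,\,x-y,\,y-x)& c\\
      (2,1)& (-y,\,2x,\,y-2x)& d\\
      (2,2)& (-K,\,2x-y,\,2y-x)& e
    \end{array}
  \]
  As $F$ is balanced, we have
  \[
    -1+b+c+d+e=0,\qquad b+c+2d+2e=0,\qquad c+d+2e=0,
  \]
  and hence $b=1+e$ and $d=-1-e$.

  By Lemma~\ref{lem:rows}(b) the integer $b$ is even, so $e$ is odd. From
  $F_{-\nu}=F_\nu$ we get $e=E(2x-y)=E(3x-K)$. Since $e\ne0$, it follows that
  $3x\ge K$. So the second coordinate of $q(2,1)$ is at least $2K/3$. Its other two
  coordinates differ, because $x\ne y$. Thus $N(q(2,1))>\frac23K^2$ by
  \eqref{eq:norm}, that is, $q(2,1)$ is outer. Now Lemma~\ref{lem:avg}(a) gives
  $d\ge-1$, which means $e\le0$. As $e$ is odd and $e\ge-1$, we conclude that
  $e=-1$.
\end{proof}

\begin{prop}   \label{prop:corner}
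  The radius $K$ is an integer, and $E(0)=E(K)=-1$. If $E(x)=-1$ for some $x$
  with $0<x<K$, then $E(K/3)=-1$.
\end{prop}

\begin{proof}
  Let $x\le K/2$ satisfy $E(x)=-1$; such an $x$ exists by
  Proposition~\ref{prop:simplex}. If $x>0$, then Lemma~\ref{lem:descent} lets us
  replace $x$ by $3x-K$, and $0\le 3x-K<x$. As $I_K$ is finite, we arrive at $0$
  after finitely many steps. If at least one step is taken, then the last one
  starts from $K/3$. Finally, $E(0)\ne0$ implies $(K,0,-K)\in X$, so $K\in\ZZ$.
\end{proof}

Thus $F$ is balanced for the vertex $(K,0,-K)$ of $H_K$. This is a strong
restriction.

\begin{lem}   \label{lem:support}
  Let $K$ be a positive integer, and let $\Phi$ be a trigonometric polynomial
  which is supported in $H_K$ and balanced for $(K,0,-K)$.
  \begin{enumerate}[\rm(a)]
  \item Every point in the support of $\Phi$ has a coordinate in $\{0,K,-K\}$.
  \item We have $\Phi_{(0,t,-t)}=-\Phi_{(K,\,t-K,\,-t)}$ for all integers $t$ with
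    $0<t<K$.
  \item If all coefficients of $\Phi$ on the boundary of $H_K$ are zero, then
    $\Phi=0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Two points of $X$ lie in the same coset of $L_{(K,0,-K)}$ exactly if their
  coordinates are congruent modulo $K$. We distinguish three kinds of cosets
  $C$.

  Suppose first that no coordinate is divisible by $K$. Let $r=(r_1,r_2,r_3)$ be
  the vector of their residues in the interval $(0,K)$. Then $r_1+r_2+r_3$ equals
  $K$ or $2K$. Accordingly, the points of $C\cap H_K$ arise by subtracting $K$ from
  exactly one or from exactly two of the $r_i$. These are three affinely
  independent points, so $\Phi$ has zero coefficients on $C$. This proves~(a).

  Next suppose that exactly one coordinate is divisible by $K$, say the first.
  Then, for some integer $t$ with $0<t<K$, the set $C\cap H_K$ consists of
  \[
    (0,t,-t),\quad (0,t-K,K-t),\quad (K,t-K,-t),\quad (-K,t,K-t).
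  \]
  These are the vertices of a parallelogram, and their affine dependences are the
  multiples of $(1,1,-1,-1)$. This proves~(b). As the last two points lie on the
  boundary of $H_K$, it also proves (c) for these cosets.

  The only remaining coset is $L_{(K,0,-K)}$ itself, which meets $H_K$ in the
  origin and the six vertices. Here $\Phi_0$ is minus the sum of the coefficients
  at the vertices, which completes the proof of~(c).
\end{proof}

\begin{prop}   \label{prop:nonneg}
  We have $E(t)\ge0$ for $0<t<K$.
\end{prop}

\begin{proof}
  Assume not, and put $m=K/3$. By Proposition~\ref{prop:corner} and the symmetry
  of $E$ we have
  \[
    E(0)=E(m)=E(2m)=E(K)=-1.
  \]
  In particular $m\in I_K=\{0,1,\ldots,K\}$, and $F$ is balanced for
  $u=m(3,-1,-2)$. Choose $t$ such that $E(t)$ is maximal. As the values of $E$ add
  up to zero, $E(t)>0$. Hence $m$ does not divide $t$.

  Let $p=(K,-t,t-K)$, and suppose that $q=p+iu+j\sigma u$ lies in the support
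  of~$F$. The last two coordinates of $q$ are not divisible by $m$. So by
  Lemma~\ref{lem:support}(a) its first coordinate $K+m(3i-2j)$ lies in
  $\{0,K,-K\}$, which forces $3\mid j$. By \eqref{eq:close} we have $|j|\le2$.
  Therefore $j=0$, and $q$ is one of $p$, $p-u$, $p-2u$.

  The affine dependences of these three points are the multiples of $(1,-2,1)$.
  So $F_{p-u}=-2E(t)$. On the other hand $p-u=(0,m-t,t-m)$ with $0<|t-m|<K$, and
  Lemma~\ref{lem:support}(b) together with the symmetries of $F$ gives
  $F_{p-u}=-E(|t-m|)$. Thus $E(|t-m|)=2E(t)$, contrary to the choice of $t$.
\end{proof}

We can now list all $S$-characters of $\SU(3)$. For integers $0<a<K$ let
$\chi_{a,K}$ be the irreducible character given by Weyl's formula
\[
  \chi_{a,K}(z)\prod_{i<j}(z_i-z_j)=A_{a,K}(z):=
  \det\begin{pmatrix} z_1^K& z_2^K& z_3^K\\ z_1^a& z_2^a& z_3^a\\ 1&1&1
      \end{pmatrix}.
\]
We write $\delta_a$ for the indicator function of $\{a\}$.

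\begin{thm}   \label{thm:su3}
  Let $f$ be an $S$-character of $\SU(3)$ whose density has radius $K$. Then
  there is an integer $a$ with $0<a\le K/2$ such that
  \begin{equation}   \label{eq:E}
    E=\delta_a+\delta_{K-a}-\delta_0-\delta_K,
  \end{equation}
  and $f=\chi_{a,K}\,\overline{\chi}_{a,K}$.
\end{thm}

\begin{proof}
  By Propositions~\ref{prop:corner} and~\ref{prop:nonneg}, the numbers $E(t)$ with
  $0<t<K$ are non-negative integers with sum $2$. Since $E(t)=E(K-t)$, this gives
  \eqref{eq:E}.

  The $S$-character $f'=\chi_{a,K}\,\overline{\chi}_{a,K}$ has density
  $F'=|A_{a,K}|^2$. The exponents occurring in the expansion of $F'$ are the
  differences of two permutations of $(K,a,0)$, so they lie in $H_K$. Those with
  first coordinate $K$ are
  \[
    (K,0,-K),\quad (K,-K,0),\quad (K,-a,a-K),\quad (K,a-K,-a),
  \]
  with signs $-,-,+,+$. Hence $f'$ has the same top row as $f$. By
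  Proposition~\ref{prop:simplex}, both $F$ and $F'$ are balanced for $(K,0,-K)$.
  Their coefficients agree on the boundary of $H_K$, so $F=F'$ by
  Lemma~\ref{lem:support}(c).
\end{proof}

The following consequence is needed in the next section.

\begin{lem}   \label{lem:mid}
  If $f_1,f_2,f_3$ are $S$-characters of $\SU(3)$ with $f_1+f_2=2f_3$, then
  $f_1=f_2$.
\end{lem}

\begin{proof}
  Let $K$ be the largest radius of the three densities. The coefficient of each
  density at $(K,0,-K)$ is $-1$ if its radius is $K$, and $0$ otherwise. So the
  given relation forces all three radii to equal $K$. The top rows then satisfy
  $E_1+E_2=2E_3$, and they are non-negative on the open interval $(0,K)$. Hence on
  this interval $E_1$ and $E_2$ vanish wherever $E_3$ does. So the integer $a$ in
  \eqref{eq:E} is the same for $f_1$, $f_2$ and $f_3$.
\end{proof}

\section{Direct products}   \label{sec:prod}

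Let $f$ be an $S$-character of a product $G_1\times G_2$ of compact Lie groups.
Its \emph{projection} $y\mapsto\int_{G_1}f(x,y)\,dx$ is an $S$-character of $G_2$,
and similarly with the factors interchanged. This is the analogue of the projection
to factor groups in \cite[Section~3]{BJM}. We use it to add first a torus and then
factors $\SU(2)$.

\begin{prop}   \label{prop:torus}
  Let $k\ge0$. Every $S$-character of $\SU(3)\times\UU(1)^k$ is the inflation of
  an $S$-character of $\SU(3)$.
\end{prop}

\begin{proof}
  Only finitely many characters of $\UU(1)^k$ occur in a given $S$-character. There
  is a homomorphism $\UU(1)\to\UU(1)^k$ under which these, together with the
  trivial character, pull back to pairwise distinct characters. So it is enough to
  treat $k=1$.

  Write the $S$-character as $f(x,y)=\sum_jf_j(x)y^j$, with virtual characters
  $f_j$ of $\SU(3)$. Then $f_{-j}=\overline{f_j}$, and the projection $f_0$ is an
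  $S$-character. Assume that $f\ne f_0$. Let $J>0$ be maximal with $f_J\ne0$, and
  put $g=f_J$. Averaging $f$ over the cosets of the group of $J$th roots of unity
  shows that
  \[
    h_\varepsilon:=f_0+\varepsilon g+\overline{\varepsilon g}\ \ge\ 0
    \qquad\text{whenever } |\varepsilon|=1.
  \]
  Taking mean values gives $2|\langle g,1\rangle|\le1$. So the integer
  $\langle g,1\rangle$ is zero, and every $h_\varepsilon$ has mean value $1$. In
  particular $h_1$ and $h_{-1}$ are $S$-characters with $h_1+h_{-1}=2f_0$. By
  Lemma~\ref{lem:mid} they are equal, that is, $\overline{g}=-g$.

  Let $F$ and $\Phi$ be the densities of $f_0$ and $g$, and let $K$ be the larger
  of their radii. For $\varepsilon=\pm\sqrt{-1}$ the density of $h_\varepsilon$ is
  $F\pm2\sqrt{-1}\,\Phi$. Let $u\in X$ lie on the boundary of $H_K$. As $F_u$ and
  $\Phi_u$ are real, Lemma~\ref{lem:avg}(a) for these two functions gives
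  \[
    F_u\ge-1\qquad\text{and}\qquad
    \sqrt3\,|\Phi_u|\le1-\tfrac12F_u\le\tfrac32 .
  \]
  Since $\Phi_u$ is an integer, $\Phi_u=0$.

  It follows that $K$ is the radius of $F$. By Proposition~\ref{prop:corner},
  both $F+2\sqrt{-1}\,\Phi$ and $F-2\sqrt{-1}\,\Phi$ have coefficient $-1$ at
  $(K,0,-K)$. By Lemma~\ref{lem:avg}(b) they are balanced for this point, and hence
  so is $\Phi$. Now Lemma~\ref{lem:support}(c) yields $\Phi=0$, which contradicts
  $g\ne0$.
\end{proof}

For the next step we need Serre's result that every $S$-character of $\SU(2)$ is
the square of an irreducible character \cite[Prop.~4.7]{Se}.

\begin{prop}   \label{prop:su2}
  Let $G$ be a compact Lie group such that every $S$-character of $G\times\UU(1)$
  is inflated from $G$. Then every $S$-character of $G\times\SU(2)$ has the form
  $(x,y)\mapsto h(x)\psi(y)^2$, where $h$ is an $S$-character of $G$ and $\psi$ is
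  an irreducible character of $\SU(2)$.
\end{prop}

\begin{proof}
  An $S$-character $f$ of $G\times\SU(2)$ is a polynomial $f(x,\tau)$ in the trace
  $\tau\in[-2,2]$ of the second component, with coefficients in the ring $R(G)$ of
  virtual characters of $G$. By Serre's result its projection to $\SU(2)$ is
  $\psi^2$ for an irreducible character $\psi$. As a polynomial in $\tau$, the
  character $\psi$ is monic with integer coefficients, and its roots are simple and
  lie in $(-2,2)$.

  Let $\tau_0$ be such a root. Then $\int_Gf(x,\tau_0)\,dx=0$, so $f(x,\tau_0)=0$
  for all $x\in G$. As $f\ge0$ and $\tau_0$ is an interior point of $[-2,2]$, the
  derivative $\partial f/\partial\tau$ vanishes at $(x,\tau_0)$ as well. So the
  division of $f$ by the monic polynomial $\psi^2$ leaves no remainder, and
  $f=\psi^2h$ with $h\in R(G)[\tau]$.

  By continuity, $h\ge0$ and $\int_Gh(x,\tau)\,dx=1$ for all $\tau\in[-2,2]$.
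  Hence $(x,t)\mapsto h(x,t+t^{-1})$ is an $S$-character of $G\times\UU(1)$. By
  assumption it does not depend on $t$, so $h$ is an $S$-character of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
  Let $G_{m,k}=\SU(3)\times\SU(2)^m\times\UU(1)^k$. We claim that, for all
  $m,k\ge0$, every $S$-character of $G_{m,k}$ equals $\chi\overline{\chi}$ for an
  irreducible character $\chi$ inflated from $\SU(3)\times\SU(2)^m$. For $m=0$ this
  follows from Theorem~\ref{thm:su3} and Proposition~\ref{prop:torus}. Suppose that
  it holds for some $m$ and all $k$. Then $G_{m,k}$ satisfies the hypothesis of
  Proposition~\ref{prop:su2}, since $G_{m,k}\times\UU(1)=G_{m,k+1}$. That
  proposition gives the claim for $G_{m+1,k}$.

  An $S$-character of $\SU(2)^m\times\UU(1)^k$ is the projection of its own
  inflation to $G_{m,k}$. So it also has the form $\chi\overline{\chi}$ with $\chi$
  irreducible.

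  Finally, a group $G$ as in the theorem has a finite connected covering
  isomorphic to $G_{m,k}$ or to $\SU(2)^m\times\UU(1)^k$, and $S$-characters of $G$
  inflate to $S$-characters of this covering.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Write $f=\chi\overline{\chi}$ as in Theorem~\ref{thm}. The inflation of $f$ to
  the covering is an actual character, and hence so is $f$. If $f\ne1$, then
  $\chi(1)>1$. By Deligne's theorem, $\chi$ vanishes on an element of prime power
  order. The image of that element in $G$ is a zero of $f$ of prime power order.
\end{proof}

\section{Concluding remarks}   \label{sec:rem}

The proof for $\SU(3)$ rests on a numerical coincidence. The lattice $L_u$ has six
minimal vectors, and six is also the order of the Weyl group. This is why
Lemma~\ref{lem:avg} gives the bound $F_u\ge-1$, and why a negative outer
coefficient has to lie on a facet.

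For $\Sp(4)$ and $G_2$, the rotations in the Weyl group lead to lattices with $4$
and $6$ minimal vectors, whereas the Weyl groups have orders $8$ and $12$. The same
argument then only gives $F_u\ge-2$, and a coefficient $-1$ no longer forces any
zeros.

\begin{qst}
  Is every $S$-character of $\Sp(4)$ and of $G_2$ the square of an irreducible
  character?
\end{qst}

In Proposition~\ref{prop:su2} we used that the roots of $\psi$ cut out real
hypersurfaces, so that $\psi^2$ could be divided out. This is not available for the
non-real characters of $\SU(3)$, and it is the reason for allowing only one factor
of type $A_2$.

\begin{qst}
  Is every $S$-character of $\SU(3)\times\SU(3)$ the product of its two
  projections?
\end{qst}

\end{document}
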